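\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Or}{\mathcal{O}}

\begin{document}

\title[An exact formula for the Izeki-Nayatani invariant]{An exact formula and sharp bounds for the Izeki-Nayatani invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Izeki-Nayatani invariant of a complete $\CAT(0)$ space $Y$ is $\delta(Y)=1-\inf_G\lambda_1(G,Y)/\mu_1(G)$, where $\lambda_1(G,Y)$ and $\mu_1(G)$ are the nonlinear and linear spectral gaps of a weighted graph $G$. This replaces Toyoda's sufficient condition for $\sup\delta<1$ by a necessary and sufficient one. We also weaken his precompactness hypothesis to a covering condition at one radius below $\pi/2$, with a bound of optimal order. Finally, we prove that $\delta=0$ for all complete $\CAT(0)$ cube complexes, and that the supremum of $\delta$ over the buildings of $\mathrm{PGL}(h,\mathbb{Q}_p)$, $p$ prime, is exactly $1-4/h^2$.
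\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{G} suggested that $\CAT(0)$ spaces whose singularities are ``bounded'' should behave like Hilbert spaces towards expanders and random groups. The invariant $\delta(Y)\in[0,1]$ of Izeki and Nayatani \cite{IN} gives this idea a quantitative form. If a family $\mathcal{Y}$ of complete $\CAT(0)$ spaces satisfies
\begin{equation}\label{bounded}
\sup_{Y\in\mathcal{Y}}\delta(Y)<1,
\end{equation}
then, by Izeki, Kondo and Nayatani \cite{IKN}, there are infinite random groups all of whose isometric actions on members of $\mathcal{Y}$ have fixed points. Spaces with $\delta=1$ were found by Kondo \cite{K}.

Toyoda \cite[Theorem 1.1]{T1} proved \eqref{bounded} when all tangent cones are products of cones over members of a Gromov-Hausdorff precompact family of $\CAT(1)$ spaces. If $N$ balls of radius $\pi/12$ cover each member, his lower bound for $1-\delta$ has order $1/N$. He later applied this to uniformly locally doubling spaces and to geodesically complete spaces with proper cocompact group actions \cite{T2}. Beyond the precompact case, Fujiwara and Toyoda \cite{FT} obtained $\delta\le1/2$ for cube complexes, and \cite{IKN} gives \eqref{bounded} for the buildings of $\mathrm{PGL}(h,\mathbb{Q}_p)$ with $h$ fixed. For $h=3$, the lower bound $(\sqrt p-1)^2/(2(p-\sqrt p+1))$, which tends to $1/2$, appears in \cite{IN}.

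These results give sufficient conditions and estimates. Our first theorem determines $\delta$. Let $G$ be a finite connected graph with edge weights $m(u,v)$, and put $m(u)=\sum_v m(u,v)$. Wang's spectral gap \cite{W} is
$$
\lambda_1(G,Y)=\inf_f\frac{\frac12\sum_{u,v}m(u,v)\,d(f(u),f(v))^2}{\min_{y\in Y}\sum_u m(u)\,d(f(u),y)^2},
$$
where $f$ runs over the nonconstant maps from the vertex set to $Y$. The usual spectral gap is $\mu_1(G)=\lambda_1(G,\R)$.

\begin{theorem}\label{main}
For every complete $\CAT(0)$ space $Y$ with more than one point,
$$
\delta(Y)=1-\inf_G\frac{\lambda_1(G,Y)}{\mu_1(G)},
$$
where $G$ runs over all weighted graphs. In particular, a family $\mathcal{Y}$ satisfies \eqref{bounded} if and only if there is $c>0$ such that $\lambda_1(G,Y)\ge c\,\mu_1(G)$ for all $G$ and all $Y\in\mathcal{Y}$.
\end{theorem}

The inequality $\lambda_1(G,Y)\ge(1-\delta(Y))\mu_1(G)$ is due to Izeki and Nayatani; our contribution is the converse. The closest earlier result is Naor's duality between spectral gap comparisons and average distortion \cite[Theorem 1.3]{N}. See also \cite{GKKN} for related semidefinite dualities, and \cite{NS,N} for comparisons of spectral gaps in doubling spaces and buildings. Naor's duality produces Lipschitz maps into Hilbert space, whereas $\delta$ requires maps that also preserve every distance to the barycenter. The point of Theorem \ref{main} is that this requirement costs nothing once the worst measure is taken.

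The next theorem strengthens Toyoda's geometric criterion. Throughout, a \emph{product} of cones is a finite or countable $\ell^2$-product based at the cone points, and identifications of cones respect cone points.

\begin{theorem}\label{cover}
Let $0<\theta<\pi/2$ and $N\ge1$. Let $Y$ be a complete $\CAT(0)$ space whose tangent cones are products of cones over complete $\CAT(1)$ spaces $X$ with the following property: there is $S\subset X$ such that every point of $X$ is at distance $\le\theta$ from some point of $S$, and at distance $<\pi/2$ from at most $N$ points of $S$. Then
$$
\delta(Y)\le1-\frac{\cos^2\theta}{110\,(1+\log N)^2}.
$$
For every fixed $\theta$ the order $(\log N)^{-2}$ is optimal. For $\theta=\pi/2$ there is no bound less than $1$, even if $N=2$.
\end{theorem}

A precompact family has this property with $\theta=\pi/12$ and sets $S$ of bounded size, so \cite[Theorem 1.1]{T1} is a special case. In Theorem \ref{cover}, $S$ may be infinite, and nothing is assumed at small scales.

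For polyhedral singularities, Theorem \ref{main} leads to optimal constants without any compactness assumption. The orthant space $\Or(K)$ of a simplicial complex $K$ is the cone made of one Euclidean orthant for each simplex (see Section \ref{sec-orthant}).

\begin{theorem}\label{poly}
Let $Y$ be a complete $\CAT(0)$ space.

\textup{(i)} Suppose that each tangent cone of $Y$ is a product of cones, each bi-Lipschitz homeomorphic, with distortion at most $D$, to the completion of $\Or(K)$ for some flag complex $K$. Then $\delta(Y)\le1-D^{-2}$. In particular, $\delta(Y)=0$ if $Y$ is a cube complex.

\textup{(ii)} Suppose that $Y$ is a Euclidean building whose finite Weyl group $W$ is irreducible, with Coxeter number $h$. Then $\delta(Y)\le1-\tan^2\frac{\pi}{2h}$. If $W$ has type $A_n$ or $B_n$, or has rank two, then
$$
\delta(Y)\le1-\frac{4}{h^2}.
$$

\textup{(iii)} Let $Y_p$ be the Bruhat-Tits building of a split simple group of fixed type over $\mathbb{Q}_p$, with Coxeter number $h$. Then $\liminf_{p\to\infty}\delta(Y_p)\ge1-4/h^2$.
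\end{theorem}

Thus $\sup_p\delta(Y_p)=1-4/h^2$ for $\mathrm{PGL}(h,\mathbb{Q}_p)$; for $h=3$ this is $5/9$. We do not determine $\delta(Y_p)$ for an individual prime, and in types $D$, $E$, $F$ our two bounds for $1-\delta$ agree only up to a factor $16/\pi^2$.

\begin{corollary}
\textup{(i)} If two complete $\CAT(0)$ spaces $Y$, $Y'$ are bi-Lipschitz homeomorphic with distortion $D$, then $1-\delta(Y')\ge D^{-2}(1-\delta(Y))$.
\textup{(ii)} If $Y$ is a complete $\CAT(0)$ cube complex other than a point, then $\lambda_1(G,Y)=\mu_1(G)$ for all $G$.
\textup{(iii)} Given $\theta$, $N$ and $D$, there is an infinite group with the fixed-point property for all spaces in Theorem \ref{cover} and Theorem \ref{poly}\,\textup{(i)}.
\end{corollary}

Part (i) follows from Theorem \ref{main} and the definition of $\lambda_1$. Part (ii) follows from Theorems \ref{main} and \ref{poly}, since $\lambda_1(G,Y)\le\mu_1(G)$ whenever $Y$ contains a segment. Part (iii) uses the result of \cite{IKN} quoted above.

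\section{Preliminaries on $\CAT(0)$ spaces and cones}

General references for this section are \cite{BH} and \cite{S}.

Let $X$ be a complete $\CAT(1)$ space. Its Euclidean cone $T=\Cone(X)$ is a complete $\CAT(0)$ space. We denote the cone point by $O$, regard $X$ as the unit sphere of $T$, and put $|rx|=r$ and $\langle rx,r'x'\rangle=rr'\cos\min\{\pi,d_X(x,x')\}$. Then $d(v,v')^2=|v|^2+|v'|^2-2\langle v,v'\rangle$.

The \emph{barycenter} of finitely many points $v_i$ of a complete $\CAT(0)$ space, with weights $t_i\ge0$ of sum $1$, is the unique minimizer $b$ of $y\mapsto\sum t_id(v_i,y)^2$. It depends continuously on the weights. In a cone,
$$
\sum t_id(v_i,y)^2=\sum t_i|v_i|^2-2\sum t_i\langle v_i,y\rangle+|y|^2 .
$$
Hence $b$ depends only on the function $y\mapsto\sum t_i\langle v_i,y\rangle$. Minimizing along rays gives
\begin{equation}\label{bar}
\sum t_i\langle v_i,b\rangle=|b|^2,\qquad \sum t_id(v_i,b)^2=\sum t_i|v_i|^2-|b|^2,
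\end{equation}
and shows that $b=O$ if and only if $\sum t_i\langle v_i,y\rangle\le0$ for all $y$. In that case we call the weighted family \emph{balanced}. In a product of cones, a family is balanced if and only if all its components are.

Let $Y$ be a complete $\CAT(0)$ space and $p\in Y$. The tangent cone $TC_pY$ is the cone over the completed space of directions at $p$. The map $\pi_p:Y\to TC_pY$ sends $q$ to the initial velocity of the geodesic $[0,1]\to Y$ from $p$ to $q$, and is $1$-Lipschitz. If a geodesic $\gamma$ leaves $p$ with velocity $\xi$, the first variation formula reads
\begin{equation}\label{first}
\frac{d}{d\tau}\Big|_{0+}d(\gamma(\tau),q)^2=-2\langle\xi,\pi_p(q)\rangle .
\end{equation}
In particular, $\pi_p$ sends a family with barycenter $p$ to a balanced family.

At a point $a\ne O$ of a cone $T$, the radial direction splits off: $TC_aT=\R\times T'$, where $T'$ is the tangent cone of $X$ at $a/|a|$. Define $\Phi_a:T\to\R\times T'$ by adding $|a|$ to the first coordinate of $\pi_a$.

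\begin{lemma}\label{fold}
The map $\Phi_a$ is $1$-Lipschitz, $|\Phi_a(v)|=|v|$, and the first coordinate of $\Phi_a(v)$ is $\langle v,a\rangle/|a|$. If a geodesic $\gamma$ leaves $a$ with velocity $\xi$, then
$$
\frac{d}{d\tau}\Big|_{0+}\langle\gamma(\tau),v\rangle=\langle\xi,\Phi_a(v)\rangle .
$$
\end{lemma}

\begin{proof}
The map is a translate of $\pi_a$, so it is $1$-Lipschitz. The points $O,a,v$ span a flat, possibly degenerate, triangle. If its angle at $O$ is $\varphi$, then $\pi_a(v)=(|v|\cos\varphi-|a|,y)$ with $|y|=|v|\sin\varphi$. This gives the next two claims. For the last, apply \eqref{first} to $2\langle\gamma,v\rangle=d(\gamma,O)^2+|v|^2-d(\gamma,v)^2$.
\end{proof}

\section{Sphere valued maps and an invariant of a cone}

\begin{definition}[\cite{IN}]
Let $p_1,\dots,p_n$, $n\ge2$, be distinct points of a complete $\CAT(0)$ space $Y$, with positive weights $t_i$ and barycenter $b$. Consider the infimum of
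$$
\Big\|\sum t_i\phi_i\Big\|^2\Big/\sum t_i\|\phi_i\|^2
$$
over all vectors $\phi_i$ in a Hilbert space with $\|\phi_i\|=d(b,p_i)$ and $\|\phi_i-\phi_j\|\le d(p_i,p_j)$. The supremum of these infima over all weighted families is $\delta(Y)$.
\end{definition}

We use a finite version of the invariant $\tilde\delta$ of \cite{T1}.

\begin{definition}\label{alpha}
Let $T=\Cone(X)$. For distinct $x_1,\dots,x_n\in X$, put $g_{ij}=\langle x_i,x_j\rangle$. Let $\mathcal{M}$ be the set of positive semidefinite $n\times n$ matrices $M$ with $M_{ii}=1$ and $M_{ij}\ge g_{ij}$. It is nonempty, compact and convex. For a probability vector $s$, possibly with zero entries, put
$$
A(s)=\min_{M\in\mathcal{M}}s^{\top}Ms .
$$
Let $\alpha(T)$ be the supremum of $A(s)$ over all balanced families $(x_i,s_i)$ in $X$, or $0$ if there are none.
\end{definition}

The following lemma is essentially Lemmas 4.2, 4.3 and Proposition 4.4 of \cite{T1}.

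\begin{lemma}\label{reduce}
For a balanced family $(v_i,t_i)$ in $T$, there are vectors $\phi_i$ in a Hilbert space with
$$
\|\phi_i\|=|v_i|,\quad\|\phi_i-\phi_j\|\le d(v_i,v_j),\quad\Big\|\sum t_i\phi_i\Big\|^2\le\alpha(T)\sum t_i|v_i|^2 .
$$
Consequently, $\delta(Y)\le c$ if all tangent cones of $Y$ are products of cones $T$ with $\alpha(T)\le c$.
\end{lemma}

\begin{proof}
Put $r=\sum t_i|v_i|$. If $r=0$, take $\phi_i=|v_i|\in\R$. Otherwise give the direction of each $v_i\neq O$ the weight $t_i|v_i|/r$, adding the weights of equal directions. This is a balanced family in $X$. Represent a minimizing $M$ as the Gram matrix of unit vectors, and let $\phi_i$ be $|v_i|$ times the unit vector assigned to the direction of $v_i$. The first two conditions hold, and $\|\sum t_i\phi_i\|^2\le\alpha(T)r^2\le\alpha(T)\sum t_i|v_i|^2$.

For the last assertion, project a family in $Y$ to the tangent cone at its barycenter, apply the above in each factor, and take the orthogonal sum.
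\end{proof}

\section{Spectral gaps}

It is convenient to choose vertex weights and edge weights independently.

\begin{definition}
A \emph{network} is a finite set $V$ with a probability vector $(t_i)$ and symmetric weights $w_{ij}\ge0$ for $i\ne j$. For a map $f$ from $V$ to a metric space $Y$, put
$$
\E(f)=\frac12\sum_{i\ne j}w_{ij}d(f(i),f(j))^2,\qquad\Var(f)=\inf_{y\in Y}\sum_it_id(f(i),y)^2 .
$$
The network is \emph{admissible} if $\Var(\psi)\le\E(\psi)$ for all $\psi:V\to\R$, and hence for all maps to Hilbert spaces. Let $\Lambda(Y)$ be the largest $c\in[0,1]$ such that $c\Var(f)\le\E(f)$ for all admissible networks and all $f:V\to Y$.
\end{definition}

Clearly $\Lambda$ is unchanged by completion, and changes by a factor of at most $D^2$ under a bi-Lipschitz homeomorphism of distortion $D$. Since $\E$ and $\Var$ are additive, $\Lambda$ of a product is the infimum of its values on the factors. Parts (ii) and (iii) of the next lemma go back to \cite{W} and \cite{IN}.

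\begin{lemma}\label{Lambda}
Let $Y$ be a complete $\CAT(0)$ space with more than one point. Then
\textup{(i)} $\Lambda(Y)=\inf_G\lambda_1(G,Y)/\mu_1(G)$;
\textup{(ii)} $\Lambda(Y)=\inf_p\Lambda(TC_pY)$;
\textup{(iii)} $\Lambda(Y)\ge1-\delta(Y)$.
\end{lemma}

\begin{proof}
(i) The infimum is at most $1$, since $Y$ contains a segment. If $G$ is normalized by $\sum m(u)=1$, then $t_u=m(u)$ and $w_{uv}=m(u,v)/\mu_1(G)$ define an admissible network. This proves ``$\le$''.

Conversely, take an admissible network. We may assume that all $t_i>0$: for any probability vector $t'$, the weights $w_{ij}+|t_i't_j'-t_it_j|$ make $t'$ admissible, and we can let $t'\to t$. Choose $B$ so large that $\ell_i=Bt_i-\sum_jw_{ij}\ge t_i$ for all $i$. Define $G$ on $V\times\{0,1\}$ by putting the weights $w_{ij}$ on both copies of $V$ and joining the two copies of $i$ with weight $\ell_i$. Real functions that are even under exchange of the copies have Rayleigh quotient at least $1/B$, and odd ones at least $2/B$. So $G$ is connected and $\mu_1(G)\ge1/B$. Using a nonconstant $f:V\to Y$ on both copies gives $\lambda_1(G,Y)\le\E(f)/(B\Var(f))$. This proves ``$\ge$''.

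(ii) If $p$ is the barycenter of $f:V\to Y$, then $\Var(\pi_pf)=\Var(f)$ and $\E(\pi_pf)\le\E(f)$. This proves ``$\ge$''. Next let $f:V\to TC_pY$ take values in the dense set of velocities of geodesics. Following these geodesics for a short time $\tau$ gives $f_\tau:V\to Y$ with $\pi_pf_\tau=\tau f$. Then $\Var(f_\tau)\ge\tau^2\Var(f)$, and $\tau^{-2}\E(f_\tau)\to\E(f)$ as $\tau\to0$. This proves ``$\le$''.

(iii) Assume again that all $t_i>0$. For nonconstant $f$ and $\varepsilon>0$, the definition of $\delta$ gives a $1$-Lipschitz map $\phi$ from $f(V)$ to a Hilbert space with $\Var(\phi f)\ge(1-\delta(Y)-\varepsilon)\Var(f)$. Now use $\Var(\phi f)\le\E(\phi f)\le\E(f)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemmas \ref{reduce} and \ref{Lambda}, the theorem follows from the next proposition with $\lambda=\Lambda(Y)$.

\begin{proposition}\label{key}
Let $0\le\lambda\le1$, and let $\alpha_*$ be the supremum of $\alpha(T)$ over all complete $\CAT(0)$ cones $T$ with $\Lambda(T)\ge\lambda$. Then $\alpha_*\le1-\lambda$.
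\end{proposition}

We prepare three lemmas. In them $T$ is such a cone, $x_1,\dots,x_n$ are as in Definition \ref{alpha}, and $b(s)$ is the barycenter of $(x_i,s_i)$. We remove the constraint $b(s)=O$ by introducing the continuous function
$$
\Psi(s)=A(s)-|b(s)|^2
$$
on the whole simplex of probability vectors.

\begin{lemma}\label{penalty}
For every $s$ we have $\Psi(s)\le\alpha_*(1-|b(s)|^2)$.
\end{lemma}

\begin{proof}
We may assume that $b=b(s)\ne O$. Write $\Phi_b(x_i)=(\rho_i,y_i)\in\R\times T'$. By Lemma \ref{fold} and \eqref{bar}, $\rho_i^2+|y_i|^2=1$ and $\sum s_i\rho_i=|b|$. The family $(y_i,s_i)$ is balanced, being a component of $(\pi_b(x_i),s_i)$. Moreover $\Lambda(T')\ge\Lambda(TC_bT)\ge\lambda$, so $\alpha(T')\le\alpha_*$. Let $\phi_i$ be the vectors given by Lemma \ref{reduce} for this family. The Gram matrix of the unit vectors $(\rho_i,\phi_i)$ lies in $\mathcal{M}$, because $\Phi_b$ is $1$-Lipschitz. Hence
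\[
A(s)\le|b|^2+\alpha_*\Big(1-\sum s_i\rho_i^2\Big)\le|b|^2+\alpha_*(1-|b|^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{stationary}
If $s$ maximizes $\Psi$, there is $M\in\mathcal{M}$ with $s^\top Ms=A(s)$ and
$$
(Ms)_i=\Psi(s)+\langle x_i,b(s)\rangle\quad\text{whenever }s_i>0 .
$$
\end{lemma}

\begin{proof}
Let $\mathcal{M}_s\subset\mathcal{M}$ be the compact convex set of minimizers for $s$. Given a probability vector $s'$, put $s_\tau=s+\tau(s'-s)$ and choose $M_\tau\in\mathcal{M}_{s_\tau}$. Since $1-|b(s)|^2=\min_y\sum s_id(x_i,y)^2$, we have
$$
0\ge\Psi(s_\tau)-\Psi(s)\ge s_\tau^\top M_\tau s_\tau-s^\top M_\tau s+\tau\sum(s_i'-s_i)\,d(x_i,b(s_\tau))^2 .
$$
Divide by $2\tau$, and let $\tau\to0$ along a sequence on which $M_\tau$ converges. The limit $M$ lies in $\mathcal{M}_s$ and satisfies
$$
\sum(s_i'-s_i)\big((Ms)_i-\langle x_i,b(s)\rangle\big)\le0 .
$$
The left side is affine in $s'$ and in $M$. By the minimax theorem, a single $M\in\mathcal{M}_s$ satisfies the inequality for all $s'$. Thus none of the numbers $(Ms)_i-\langle x_i,b(s)\rangle$ exceeds their $s$-average, which is $\Psi(s)$ by \eqref{bar}. They therefore equal $\Psi(s)$ on the support of $s$.
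\end{proof}

The third lemma combines semidefinite duality with the ground state transform of a discrete Schr\"odinger operator.

\begin{lemma}\label{dual}
Let $M\in\mathcal{M}$ attain $A=A(s)$, and suppose that $u=Ms$ is positive on the support of $s$. Put $R=A\sum_{s_i>0}s_i/u_i$. Then
$$
\lambda\,(R-|b(s)|^2)\le R-A .
$$
\end{lemma}

\begin{proof}
Note that $A=s^\top u>0$. Since $g_{ij}<1$ for $i\ne j$, the matrix with diagonal entries $1$ and all other entries $1-\eta$ is strictly feasible for small $\eta>0$. Strong duality \cite[\S5.9]{BV} gives a symmetric matrix $H$ such that
$$
H_{ij}\le0\ \ (i\ne j),\qquad P:=H+ss^\top\succeq0,\qquad\sum H_{ij}g_{ij}=-A .
$$
Then $0\le\operatorname{tr}(PM)\le\sum H_{ij}g_{ij}+A=0$. Hence $PM=0$, and so $Pu=0$.

We first discard the indices outside $V=\{i\mid u_i>0\}$. Write $u=u^+-u^-$ with positive and negative parts. As $s^\top u^-=0$,
$$
(u^-)^\top Pu^-=(u^-)^\top Pu^+=(u^-)^\top Hu^+\le0 .
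$$
Thus $Pu^-=0=Pu^+$, that is, $Hu^+=-As$. For $i\notin V$ we have $s_i=0$, so this forces $H_{ij}=0$ for all $j\in V$. Furthermore,
$\sum_{i,j\notin V}H_{ij}g_{ij}\ge\sum_{i,j\notin V}H_{ij}=\sum_{i,j\notin V}P_{ij}\ge0$. Therefore
\begin{equation}\label{H}
\sum_{j\in V}H_{ij}u_j=-As_i\quad(i\in V),\qquad\sum_{i,j\in V}H_{ij}g_{ij}\le-A .
\end{equation}

Define a network on $V$ by $t_i=s_iu_i/A$ and $w_{ij}=-H_{ij}u_iu_j/A^2$. For any map $f$ from $V$ to a cone, expanding the squared distances and using \eqref{H} gives
$$
\E(f)=\sum_it_i|f(i)|^2+\frac1{A^2}\sum_{i,j\in V}H_{ij}u_iu_j\langle f(i),f(j)\rangle .
$$
If $f$ is real valued, the last term is at least $-(\sum t_if(i))^2$, since $H\succeq-ss^\top$. So the network is admissible.

Now take $f(i)=(A/u_i)x_i\in T$. Then $\sum t_i|f(i)|^2=R$, and $\E(f)\le R-A$ by \eqref{H}. Since $\sum t_i\langle f(i),y\rangle=\sum s_i\langle x_i,y\rangle$ for all $y$, the barycenter of $f$ is $b(s)$. Hence $\Var(f)=R-|b(s)|^2$, and the lemma follows from $\Lambda(T)\ge\lambda$.
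\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Assume that $\alpha_*>0$, and let $0<\varepsilon<\alpha_*/2$. Choose $T$ and $x_1,\dots,x_n$ admitting balanced weights with $A\ge\alpha_*(1-\varepsilon^2)$. Keeping these points, let $s$ maximize $\Psi$. By Lemma \ref{penalty},
$$
\alpha_*(1-\varepsilon^2)\le\Psi(s)\le\alpha_*(1-|b(s)|^2),
$$
so $|b(s)|\le\varepsilon$. Take $M$ from Lemma \ref{stationary} and put $u=Ms$. Then $|u_i-\alpha_*|\le2\varepsilon$ on the support of $s$, and so $|A(s)-\alpha_*|\le2\varepsilon$. Lemma \ref{dual} applies. As $\varepsilon\to0$ we have $R\to1$, and its conclusion becomes $\lambda\le1-\alpha_*$.
\end{proof}

\section{Proof of Theorem \ref{cover}}

The upper bound follows from Lemma \ref{reduce} and the next proposition. We keep the Gaussian kernel used in \cite{T1}, but apply it to a partition of unity instead of the vector of distance functions.

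\begin{proposition}
If $X$ has the property in Theorem \ref{cover}, then
$$
1-\alpha(\Cone(X))\ge\frac{\cos^2\theta}{40e\,(1+\log N)^2}.
$$
\end{proposition}

\begin{proof}
Put $c=\cos\theta$, $k=1+\log N$, $L=2\sqrt e\,k/c$ and $\bar d=\min\{\pi,d_X\}$. For $a\in S$ let $y_a(x)=\max\{\langle x,a\rangle-c/2,\,0\}$. These functions are $1$-Lipschitz. At each point at most $N$ of them are nonzero, and one is at least $c/2$. Define $F=(y_a^k)_{a\in S}:X\to\ell^2(S)$ and $\psi=F/\|F\|$.

By compactness, only finitely many $y_a$ are nonzero on a given geodesic segment. At unit speed, H\"older's inequality gives, almost everywhere,
$$
\|\dot F\|^2\le k^2\sum_{y_a>0}y_a^{2k-2}\le k^2N^{1/k}\|F\|^{2-2/k}.
$$
Since $N^{1/k}\le e$ and $\|F\|^{1/k}\ge c/2$, we get $\|\dot\psi\|\le\|\dot F\|/\|F\|\le L$. Points at distance less than $\pi$ are joined by geodesics, and $L\pi\ge2$. Hence $\psi$ is $L$-Lipschitz for $\bar d$.

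Let $(x_i,s_i)$ be balanced. We claim that some map $\chi$ from $X$ to a Hilbert space is $1$-Lipschitz for $\bar d$ and has variance at least $1/(2L^2)$ with respect to $s$. If some set $\{y_a>0\}$ has weight greater than $1/2$, take $\chi=\langle\cdot,a\rangle$. Its mean is nonpositive, so its variance is at least $c^2/8\ge1/(2L^2)$. Otherwise the Cauchy-Schwarz inequality in each coordinate gives $\|\sum s_i\psi(x_i)\|^2\le1/2$, and we take $\chi=\psi/L$.

Put $r_{ij}=\|\chi(x_i)-\chi(x_j)\|^2/2$ and $M_{ij}=e^{-r_{ij}}$. The Gaussian kernel is positive semidefinite and $e^{-d^2/2}\ge\cos d$ on $[0,\pi]$, so $M\in\mathcal{M}$. Since $1-e^{-r}\ge r/5$ on $[0,\pi^2/2]$,
\[
1-A(s)\ge\frac15\sum s_is_jr_{ij}=\frac15\Var(\chi)\ge\frac1{10L^2}.\qedhere
\]
\end{proof}

For optimality we use Kondo's cones over expanders \cite{K}. For every large $N$, the construction of \cite{LPS} gives a $6$-regular graph $G$ with $n\in[\sqrt N,N]$ vertices, girth $g\ge\frac23\log_5n$ and $\mu_1(G)\ge1-\sqrt5/3$. Giving the edges length $2\pi/g$ yields a $\CAT(1)$ space $X$; let $Y=\Cone(X)$. For large $N$ the vertex set can serve as $S$. The other tangent cones of $Y$ are products of cones over at most six points, so $Y$ satisfies the hypothesis of Theorem \ref{cover}.

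A ball of radius $\pi/2$ in $X$ contains at most $5^{g/4+2}$ of the $n\ge5^{g/2-1}$ vertices. For large $N$, every point of $Y$ is therefore at distance at least $1$ from at least half of the vertices. The inclusion of the vertex set now gives $\lambda_1(G,Y)\le(2\pi/g)^2$. Hence $1-\delta(Y)\le C(\log N)^{-2}$ with an absolute constant $C$.

Finally, $\delta(\R\times Y)=\delta(Y)$ by Theorem \ref{main}. Every space of directions of $\R\times Y$ is a spherical suspension, and its two poles form a set $S$ for $\theta=\pi/2$ and $N=2$. This completes the proof of Theorem \ref{cover}.

\section{Orthant spaces and cube complexes}\label{sec-orthant}

For a simplicial complex $K$, let $\Or(K)$ be the set of nonnegative vectors $(v_j)$, indexed by the vertices, whose support is empty or a simplex. The distance is the infimum of the lengths of polygonal paths with each segment in an orthant. Recall that $K$ is \emph{flag} if every finite set of pairwise adjacent vertices is a simplex.

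\begin{proposition}\label{orthant}
If $K$ is flag, then $\Lambda(\Or(K))=1$.
\end{proposition}

Together with Theorem \ref{main} and the properties of $\Lambda$ in Section 4, this proves Theorem \ref{poly}\,(i). For its last assertion, note that the tangent cones of a $\CAT(0)$ cube complex are completed orthant spaces of flag complexes, by Gromov's link condition; see \cite[II.5]{BH} and, in infinite dimensions, \cite[Appendix B]{L}.

\begin{proof}[Proof of Proposition \ref{orthant}]
\emph{Step 1: reductions.} Erasing coordinates is a $1$-Lipschitz retraction onto the orthant space of a full subcomplex, which is therefore isometrically embedded. So we may assume that $K$ is finite. Then $\Or(K)$ is a complete $\CAT(0)$ cone with polygonal geodesics \cite[I.7.19, II.5.18]{BH}. Each coordinate $v_j$ is a convex function, being the distance to the convex set $\{v_j=0\}$. The tangent cone at a point with support $\sigma$ is $\R^\sigma\times\Or(\Lk\,\sigma)$, again the orthant space of a finite flag complex. After projecting to the tangent cone at the barycenter, it suffices to prove
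\begin{equation}\label{goal}
\E(f)\ge\sum_{x\in V}t_x|f(x)|^2
\end{equation}
for an admissible network and a balanced map $f:V\to\Or(K)$.

We may assume that $f(x)$ and $f(y)$ lie in a common orthant whenever $w_{xy}>0$. Indeed, cut the geodesic between them into segments lying in orthants, of relative lengths $\tau_1,\dots,\tau_k$. Replace the edge $xy$ by a path with weights $w_{xy}/\tau_1,\dots,w_{xy}/\tau_k$, whose new vertices have mass zero and are mapped to the division points. Both sides of \eqref{goal} are unchanged, and the network stays admissible by the Cauchy-Schwarz inequality.

\emph{Step 2: a nodal domain argument.} For $\psi:V\to\R$ put $\overline\psi=\sum t_x\psi(x)$ and $Q(\psi)=\E(\psi)-\sum t_x\psi(x)^2$. Admissibility means that $Q(\psi)\ge-\overline\psi^{\,2}$. Call nonnegative functions $\psi,\chi$ \emph{separated} if $\psi(x)\chi(y)=0$ whenever $x=y$ or $w_{xy}>0$. Such functions are $Q$-orthogonal, and they satisfy
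\begin{equation}\label{courant}
Q(\psi)<0,\quad\overline\psi\le\overline\chi\quad\Longrightarrow\quad Q(\psi-\chi)=Q(\psi)+Q(\chi)\ge0 .
\end{equation}
To see this, note that $\overline\psi>0$, so $\tau=\overline\psi/\overline\chi\in(0,1]$. Then $0\le Q(\psi-\tau\chi)=Q(\psi)+\tau^2Q(\chi)$. Thus $Q(\chi)>0$, and \eqref{courant} follows.

Let $f_j$ be the coordinates of $f$, and put $\sigma=\{j\mid Q(f_j)<0\}$. The difference of the two sides of \eqref{goal} is $\sum_jQ(f_j)$, so we may assume that $\sigma\ne\emptyset$. Coordinates of nonadjacent vertices are separated. By \eqref{courant} the elements of $\sigma$ are pairwise adjacent, and so $\sigma$ is a simplex.

\emph{Step 3: folding along $\sigma$.} Let $J$ consist of $\sigma$ and the vertices of its link. For $a\in(0,\infty)^\sigma$, regard
$$
\Phi_a=\pi_a+a:\Or(K)\to\R^\sigma\times\Or(\Lk\,\sigma)\subset\R^J
$$
as a map to Euclidean space. It is $1$-Lipschitz and preserves norms, so it does not decrease inner products. It also fixes the basis vectors $e_j$, $j\in J$. We claim that, for $j\in J$,
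\begin{equation}\label{coord}
\Phi_a(v)_j\le v_j,\quad\text{with equality if }\operatorname{supp}(v)\cup\{j\}\in K .
\end{equation}
Convexity of the $j$-th coordinate along the geodesic from $a$ to $v$ gives $\pi_a(v)_j\le v_j-a_j$, which is the inequality. If $v$ and $e_j$ share an orthant, then $\Phi_a(v)_j\ge\langle v,e_j\rangle=v_j$, which gives equality.

For $\varepsilon>0$, let $a\in(0,\infty)^\sigma$ maximize
$$
\sum_xt_x\langle a,f(x)\rangle+\varepsilon\sum_{j\in\sigma}(\log a_j-a_j).
$$
A maximum exists, because the first sum is continuous and, $f$ being balanced, nonpositive. Put $g=\Phi_a\circ f$. Differentiating in the direction $e_j$ with Lemma \ref{fold} gives $\overline{g_j}\le\varepsilon$ for $j\in\sigma$. Let $\varepsilon\to0$ and pass to a subsequential limit $g:V\to\R^J$. It satisfies $|g(x)|=|f(x)|$, $\E(g)\le\E(f)$ and $\overline{g_j}\le0$ for $j\in\sigma$, and it inherits \eqref{coord}.

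If $j\in J\setminus\sigma$, then $g_j\ge0$, so \eqref{coord} gives $g_j=f_j$ and $Q(g_j)\ge0$. If $j\in\sigma$, then by \eqref{coord} and Step 1 the function $\chi=f_j-g_j$ is nonnegative and separated from $f_j$. Also $\overline\chi\ge\overline{f_j}$, so $Q(g_j)\ge0$ by \eqref{courant}. Therefore
\[
\E(f)-\sum t_x|f(x)|^2\ge\sum_{j\in J}Q(g_j)\ge0 .\qedhere
\]
\end{proof}

\section{Euclidean buildings}

Let $W$ be as in Theorem \ref{poly}\,(ii), of rank $n$, with closed Weyl chamber $C$. Each space of directions of $Y$ is a spherical building of type $W$, not necessarily thick \cite[\S4.4]{KL}, and its underlying complex $K$ is flag \cite[Chapter 4]{AB}. The tangent cone is assembled from copies of $C$ in the same pattern as $\Or(K)$ is from orthants, and both carry the resulting length metrics.

Hence a homeomorphism $\beta:C\to[0,\infty)^n$ of distortion $D$ that maps walls onto facets induces a homeomorphism $TC_pY\to\Or(K)$ of distortion at most $D$. By Theorem \ref{poly}\,(i), $\delta(Y)\le1-D^{-2}$.

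The Gram matrix of the unit simple roots has extreme eigenvalues $1\pm\cos(\pi/h)$; see \cite[3.17]{H}. So the linear map given by these roots has distortion $\cot\frac{\pi}{2h}$, which proves the first bound in (ii). The second needs a nonlinear map.

\begin{proposition}
If $W$ has type $A_n$ or $B_n$, or has rank two, there is a homeomorphism $\beta:C\to[0,\infty)^n$ that maps walls onto facets and satisfies
$$
|x-y|\le|\beta(x)-\beta(y)|\le\frac h2\,|x-y| .
$$
\end{proposition}

The orthonormal frame used below is that of the canonical coordinates on the orbit space of $W$; see Dubrovin \cite{D}. We need only its elementary description.

\begin{proof}
In rank two, $C$ is a sector of angle $\pi/h$, and we multiply the polar angle by $h/2$.

In type $A_n$ we have $h=n+1$ and $C=\{x_1\le\dots\le x_h,\ \sum x_j=0\}$. For $x$ in the interior, let $P(z)=\prod(z-x_j)$, and let $z_i\in(x_i,x_{i+1})$ be the zeros of $P'$. Thus $\sum_j(x_j-z_i)^{-1}=0$. Define $c_i>0$ and $\eta_i\in\R^h$ by
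$$
c_i^{-2}=\sum_j(x_j-z_i)^{-2}=-\frac{P''(z_i)}{P(z_i)},\qquad\eta_i=\Big(\frac{c_i}{x_j-z_i}\Big)_{j=1}^h .
$$
By partial fractions, the $\eta_i$ form an orthonormal basis of $\{\sum x_j=0\}$. Put $\beta_i(x)=\langle x,\eta_i\rangle=hc_i$. Then $\beta$ is homogeneous of degree one, and $|\beta(x)|=|x|$. Let $J_{ik}$ be the derivative of $\beta_i$ in the direction $\eta_k$. We show that $J$ is symmetric, with spectrum in $[1,h/2]$.

Under a variation $\dot x=\sum\xi_k\eta_k$, partial fractions give
$$
R(z):=\dot P(z)=-\sum_k\xi_kc_k\frac{P'(z)}{z-z_k},
$$
a polynomial of degree at most $h-2$. With all polynomials evaluated at $z_i$, we have
\begin{equation}\label{var}
\xi_ic_i=-\frac{R}{P''},\qquad\dot z_i=-\frac{R'}{P''},\qquad\frac{2\dot c_i}{c_i}=\frac RP-\frac{R''+P'''\dot z_i}{P''}.
\end{equation}
Take first $\dot x=\eta_k$ and $i\ne k$. Then $R=UP'$ with $U=-c_k/(z-z_k)$, and \eqref{var} gives $\dot c_i/c_i=-U'(z_i)$. Thus
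$$
J_{ik}=-\frac{hc_ic_k}{(z_i-z_k)^2}\qquad(i\ne k).
$$
Euler's identity says that $J\beta=\beta$. Since $J$ is symmetric with negative off-diagonal entries and $\beta$ is positive, the Perron-Frobenius theorem shows that $1$ is the least eigenvalue of $J$.

For general $\xi$, multiplying the first and third identities in \eqref{var} gives
$$
2\xi_i\dot c_i=\xi_i^2+\frac{RR''}{(P'')^2}-\frac{RR'P'''}{(P'')^3}
=\xi_i^2-\dot z_i^{\,2}+\operatorname*{Res}_{z=z_i}\frac{RR'}{(P')^2}.
$$
The function $RR'/(P')^2$ is $O(z^{-3})$ at infinity, so its residues sum to zero. Hence
$$
\xi^\top J\xi=\frac h2\big(|\xi|^2-|\dot z|^2\big)\le\frac h2|\xi|^2 .
$$

Next, put $\Delta_i=x_{i+1}-x_i$. The equation for $z_i$ implies $(z_i-x_i)^{-1}\le(h-1)(x_{i+1}-z_i)^{-1}$, and likewise with the two distances exchanged. So both distances are at least $\Delta_i/h$, and
\begin{equation}\label{gap}
h^{-3/2}\Delta_i\le c_i\le\Delta_i .
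\end{equation}
Thus $\beta$ is a proper local diffeomorphism from the interior of $C$ to the open orthant, and hence a diffeomorphism. Both sets are convex, so the bounds on $J$ give the required inequalities, which extend to the closures. By \eqref{gap}, walls correspond to facets.

In type $B_n$ we have $h=2n$. The chamber is the fixed set of the involution $(x_j)\mapsto(-x_{h+1-j})$ of the chamber of $A_{2n-1}$. The map $\beta$ conjugates this involution to $(\beta_i)\mapsto(\beta_{h-i})$, whose fixed set is an $n$-dimensional orthant. The restriction of $\beta$ has the required properties.
\end{proof}

It remains to prove the lower bound. Izeki and Nayatani \cite{IN} used the incidence graph of a projective plane. We use its analogue along the Coxeter plane, and subdivide the edges.

\begin{proof}[Proof of Theorem \ref{poly}\,\textup{(iii)}]
We may assume that $n\ge2$. We recall two facts about the Coxeter plane \cite[3.17--3.19]{H}. Split the simple reflections into two sets $I_0,I_1$, each consisting of commuting reflections, with products $r_0,r_1$. First, $C$ contains unit vectors $v_0,v_1$ at angle $\pi/h$ such that $v_a$ lies on exactly the walls in $I_a$. Second, the product $r_0r_1r_0\cdots$ with $h$ factors, written out, is a reduced word for the longest element of $W$. Let $\ell$ be its length.

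At a hyperspecial vertex of $Y_p$, the space of directions $X$ is the building of the corresponding group over $\mathbb{F}_p$. Each panel lies in $p+1$ chambers, and there are at least $p^\ell$ chambers. Let $\Gamma\subset X$ be the bipartite graph formed by the copies of the arc $[v_0,v_1]$, one in each chamber.

On functions of chambers, let $P_a$ be the orthogonal projection that averages over the chambers sharing a copy of $v_a$. It is the product of the averaging operators over panels of the types in $I_a$. Let $\kappa$ be the norm of $P_0P_1$ on functions of mean zero. The eigenvalues of the simple random walk on $\Gamma$, apart from one copy each of $\pm1$, lie in $[-\kappa,\kappa]$.

The product $P_0P_1P_0\cdots$ with $h$ factors has norm $\kappa^{h-1}$ on functions of mean zero. It is doubly stochastic. All its entries are at least $(p+1)^{-\ell}$, because every element of $W$ has a reduced expression that is a subword of the word above. Subtracting a constant matrix, we obtain
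$$
\kappa^{h-1}\le1-\Big(\frac p{p+1}\Big)^{\ell}.
$$
So $\Gamma$ is connected, and $\omega_p=\arccos\kappa$ tends to $\pi/2$ as $p\to\infty$.

Divide each edge of $\Gamma$ into $k\ge3$ equal parts, obtaining a graph $\Gamma_k$. Suppose that $\psi$ is an eigenfunction of its random walk with eigenvalue $\cos\omega$, where $0<k\omega<\pi$. At the $j$-th division point of an edge $uv$ of $\Gamma$, it must equal
$$
\frac{\psi(u)\sin((k-j)\omega)+\psi(v)\sin(j\omega)}{\sin(k\omega)} .
$$
The eigenvalue equation at $u$ then shows that $\psi$ restricts to a nonzero eigenfunction on $\Gamma$ with eigenvalue $\cos(k\omega)$. Hence $k\omega\ge\omega_p$, and so $\mu_1(\Gamma_k)\ge1-\cos(\omega_p/k)$.

The degree measure on the vertices of $\Gamma_k\subset\Cone(X)$ is invariant under a type-preserving, chamber-transitive group. Such a group fixes only the cone point, which is therefore the barycenter. The inclusion map gives $\lambda_1(\Gamma_k,\Cone(X))\le1-\cos\frac{\pi}{hk}$. Letting $k\to\infty$ and using Lemma \ref{Lambda}, we conclude that
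$$
\delta(Y_p)\ge1-\Big(\frac{\pi}{h\,\omega_p}\Big)^2 .
$$
The right side tends to $1-4/h^2$ as $p\to\infty$.
\end{proof}

\end{document}
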